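\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\textbf{Optimal and Near-Optimal Snake-in-the-Box Codes for Rank Modulation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest size of a rank-modulation Gray code of length $n$ that detects a single error. Under Kendall's $\tau$-metric this size is known to be $n!/2$ for odd $n\geq 7$. We prove that for even $n$ it is $n!/2-n^2+O(n)$, by giving both a construction and an upper bound. This confirms, in a sharp form, the lower bound $n!/2-O(n^2)$ suggested by Holroyd. Under the $\ell_\infty$-metric we prove that the largest size is exactly $n!/2^{\lfloor n/2\rfloor}$ for every $n\geq 3$. This answers a question of Yehezkeally and Schwartz, and exceeds the earlier constructions by an exponential factor. All the codes we construct are cyclic.
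\end{abstract}

\section{Introduction}

\IEEEPARstart{F}{lash} memory stores data as electric charge in cells. Charge can be added to a single cell, but it can be removed only by erasing a whole block, so overshooting a target level is expensive. Rank modulation \cite{JMSB} avoids this problem. It stores data in the permutation that ranks $n$ cells by their charge, and programs only by ``push-to-the-top'' operations, which raise one cell above all the others. A Gray code built from these operations turns the $n$ cells into one logical cell, with a level for each codeword.

Yehezkeally and Schwartz \cite{YS12} introduced Gray codes of this kind that also detect a single error, called snake-in-the-box codes, or snakes. They considered Kendall's $\tau$-metric and the $\ell_\infty$-metric, and in each constructed snakes with rate tending to $1$. Later work has concerned the finer question of how large a snake can be.

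Under Kendall's $\tau$-metric a snake has at most $n!/2$ codewords. For odd $n$, the construction of \cite{YS12} has size of order $n!/\sqrt n$. It was improved by Horovitz and Etzion \cite{HE} and by Zhang and Ge \cite{ZG1}, and Holroyd \cite{Hol} attained $n!/2$ for all odd $n\geq7$. Even lengths are harder, because a snake that moves its last symbol must contain permutations of both signs. Here Zhang and Ge \cite{ZG2} obtained about $n!/4$ codewords, and Yehezkeally and Schwartz \cite{YS17} obtained $(1-o(1))n!/2$, with a loss of order $(n-1)!$. Holroyd \cite{Hol} suggested that the loss might be as small as $O(n^2)$. In the other direction, a bound in \cite{YS12} forces a loss of about $n/8$.

Under the $\ell_\infty$-metric, every code of minimum distance $2$ has at most $n!/2^{\lfloor n/2\rfloor}$ codewords \cite{TS}. Bereg, Haghpanah, Malouf and Sudborough \cite{BHMS} attained this bound without the Gray property. Snakes attaining it were found by computer for $n=4,5,6$ in \cite{YS12}, where the question of general $n$ was raised. The general constructions \cite{YS12,WF,YS17} have size $n^{O(1)}n!/2^{n}$.

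In this paper we show that the largest size of a snake is
\[
\frac{n!}{2}-n^2+O(n)\quad\text{(Kendall's $\tau$-metric, $n$ even)},\qquad\qquad
\frac{n!}{2^{\lfloor n/2\rfloor}}\quad\text{($\ell_\infty$-metric, $n\geq3$)}.
\]
Several ingredients come from earlier work. Joining rotation classes along a spanning tree is the method of Holroyd, Ruskey and Williams \cite{HRW}. Joining cycles three at a time along a hypertree appears in \cite{HE,ZG1,Hol}, and the six-fold linkage with which we correct a parity is Holroyd's \cite{Hol}. Passing between values of the last symbol through single odd permutations, called bridges, appears in \cite{YS17}. The sets underlying our $\ell_\infty$-snakes are variants of the codes of \cite{BHMS}. The main new ingredients are a joining lemma that tolerates missing permutations, a choice of bridges for which little more than their neighbors must be omitted, and the upper bound.

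Section~\ref{sec:prel} fixes notation. Section~\ref{sec:K} treats Kendall's $\tau$-metric: it develops the joining lemma, gives the construction, and proves the upper bound. Section~\ref{sec:inf}, which is independent of Section~\ref{sec:K}, treats the $\ell_\infty$-metric. Section~\ref{sec:conc} describes what remains open.

\section{Preliminaries}\label{sec:prel}

A \emph{word} $u=[u(1),\dots,u(n)]$ is an arrangement of $n$ distinct symbols, and $S_n$ is the set of all arrangements of a fixed set of $n$ symbols. Inside brackets, capital letters denote strings. The push-to-the-top operation $t_i$, $2\leq i\leq n$, moves the symbol in position $i$ to position $1$, keeping the order of the other symbols. It preserves the sign of a word exactly when $i$ is odd.

A \emph{Gray code} is a sequence of distinct words, each obtained from its predecessor by some $t_i$. It is \emph{cyclic} if the first word is obtained from the last in the same way. It is an \emph{$(n,M,\mathcal M)$-snake}, or an \emph{$\mathcal M$-snake}, if it consists of $M$ words of $S_n$ at pairwise distance at least $2$ in the metric $\mathcal M$.

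A \emph{necklace} is the set of all rotations of a word of length $k$, that is, an orbit of $t_k$. If $k$ is odd, all words of a necklace have the same sign.

We describe a family of disjoint cycles by a permutation $f$ of a set of words, and call $u\to f(u)$ an \emph{edge}. It is a \emph{$t_i$-edge} if $f(u)=t_i(u)$. If several words lie on distinct cycles of $f$, then permuting their images cyclically merges those cycles into one. We use this in two ways. When $P$ has length $k-2$,
\begin{equation}\label{eq:two}
t_{k-1}[P,a,b]=t_k[P,b,a].
\end{equation}
Hence, if $[P,a,b]$ and $[P,b,a]$ lie on distinct cycles and both are followed by $t_k$, then using $t_{k-1}$ at both merges the cycles. The same holds with $t_k$ and $t_{k-1}$ interchanged. Similarly, when $P$ has length $k-3$,
\begin{equation}\label{eq:three}
t_{k-2}[P,a,b,c]=t_k[P,b,c,a].
\end{equation}
Hence, if $[P,a,b,c]$, $[P,b,c,a]$ and $[P,c,a,b]$ lie on distinct cycles and are followed by $t_k$, then using $t_{k-2}$ at all three merges the cycles.

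\section{Kendall's $\tau$-Metric and $\cK$-Snakes}\label{sec:K}

Kendall's $\tau$-metric $\cK$ is the distance in the graph $G_n$ on $S_n$ in which two words are \emph{neighbors} if they differ by an exchange of two adjacent positions. Neighbors have opposite signs.

For even $n$, our snake will traverse almost all even words ending with a given symbol, pass through one odd word to the next value of the last symbol, and so on. The neighbors of these $n$ odd words must be omitted, which accounts for the term $n^2$. We first develop a way of joining cycles that is not obstructed by the omitted words.

\subsection{Joining Necklaces}

Let $\Omega$ be the set of all arrangements of $N$ symbols that have a given sign. A \emph{block of level $k$} consists of the $k!/2$ words of $\Omega$ with prescribed symbols in positions $k+1,\dots,N$. Its size is even when $k\geq4$. Its \emph{children} are the $k$ blocks of level $k-1$ that it contains, each \emph{labeled} by its symbol in position $k$.

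A \emph{triangle of level $k$} is a set of three words that differ by cyclic shifts of positions $k-2,k-1,k$. Distinct triangles of the same level are disjoint. In a block of level $k\geq4$, any three labels $a,b,c$ carry $(k-3)!$ triangles of level $k$. Each of these has one member in each of the three children, and the member in child $a$ has $b$ or $c$ in position $k-1$.

A set $U\subseteq\Omega$ is \emph{spanned} if there is a family of triangles contained in $U$ whose incidence graph with $U$ is a tree. A single word is spanned. If a triangle meets three disjoint spanned sets, then their union is spanned, and we say that the triangle \emph{attaches} two of the sets to the third.

\begin{lemma}\label{lem:one}
A block of level $k\geq4$ with any one word removed is spanned.
\end{lemma}
\begin{IEEEproof}
For $k=4$, rename the symbols so that the removed word begins with $1234$. The other eleven words are spanned by the chain of triangles
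\begin{gather*}
\{1423,4213,2143\},\quad\{2143,2314,2431\},\quad\{2431,4321,3241\},\\
\{3241,3124,3412\},\quad\{3412,1342,4132\}.
\end{gather*}
For $k\geq5$, let $a$ label the child of the removed word, and let $b_1,\dots,b_{k-1}$ be the other labels, indexed cyclically. For each $i$ choose a triangle $T_i$ on the labels $a,b_i,b_{i+1}$ that avoids the removed word. This is possible since $(k-3)!\geq2$. The $T_i$ are distinct, hence disjoint. Call the member of $T_i$ in child $b_i$ the \emph{spare} of that child, and call the rest of the child its \emph{body}. By induction the bodies are spanned, and so is what remains of child $a$. To the latter, $T_i$ attaches the spare of $b_i$ and the body of $b_{i+1}$.
\end{IEEEproof}

The next lemma allows many words to be missing, provided that they occupy few children of each block.

\begin{lemma}\label{lem:tree}
Let $\kappa\geq1$ and $h\geq2(\kappa+1)^2+5$, and call the blocks of level $h$ \emph{cells}. Let $B$ be a block of level $k\geq h$, and let $U\subseteq B$ have odd size. Call a block \emph{deficient} if it is not contained in $U$. Suppose that
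\begin{enumerate}
\item[(a)] every cell in $B$ is disjoint from $U$ or has at most one word outside $U$;
\item[(b)] every block of level greater than $h$ in $B$ has at most $\kappa$ deficient children, except that $B$ itself may have $\kappa+1$.
\end{enumerate}
Then $U$ is spanned.
\end{lemma}
\begin{IEEEproof}
We use induction on $k$. The case $k=h$ is Lemma~\ref{lem:one}, so let $k>h$. We ignore the children of $B$ that are disjoint from $U$. Each remaining child has at most $\kappa$ deficient children, by (a) if $k=h+1$ and by (b) otherwise. Call a symbol \emph{special} if it labels a deficient child of $B$, or a deficient child of a remaining child. There are at most $(\kappa+1)^2$ special symbols. Consider a triangle of level $k$ on three remaining labels, at most one of them special. Each of its members has a non-special symbol in position $k$ or $k-1$, and so lies in a non-deficient grandchild of $B$. We use only such triangles.

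If a child contains an odd number of words of $U$, these words form a spanned set by induction, and we regard them as one \emph{piece}. If it contains an even number, we split them into two pieces: a spare, to be chosen in a non-deficient grandchild, and the body, consisting of the rest. The body is spanned by induction, whichever spare is chosen. Indeed, removing the spare preserves (a), gives the child at most one more deficient child, and gives each smaller block containing the spare just one deficient child.

Every piece has odd size, so the number of pieces is odd. Thus some child $a$ forms a single piece, and $a$ is special. Let the non-special labels be $b_1,b_2,b_3,c_1,\dots,c_J$, where $J\geq(\kappa+1)^2+2$. As in Lemma~\ref{lem:one}, three triangles on the labels $a,b_i,b_{i+1}$ attach the six pieces of $b_1,b_2,b_3$ to the piece of $a$. An even number of pieces is left. List the bodies of $c_1,\dots,c_J$, followed by their spares. Pair the leftover pieces of special children, of which there are at most $2J$, with the first entries of this list. Pair the rest of the list consecutively. The pieces in each pair belong to distinct children, at most one of them special.

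For each pair choose a triangle on its two labels and $b_1$. A set of three labels is needed at most twice, so all the triangles can be chosen distinct, hence disjoint. Define each spare to be the member, in its child, of the triangle assigned to it. By disjointness no other triangle contains that word. Each triangle now attaches its pair to the body of $b_1$.
\end{IEEEproof}

We now apply this to necklaces. For the rest of this subsection $m$ is a large odd integer, and $V$ is the set of all arrangements of $m$ symbols that have a given sign. The symbols are divided into a small set $Z$ and a cyclically ordered set $X$. A word is \emph{regular} if its symbols from $X$ appear in the given cyclic order. It is \emph{almost regular} if it is regular, or becomes regular when two cyclically consecutive elements of $X$ are exchanged. Both properties are invariant under rotation.

\begin{lemma}\label{lem:join}
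For every $K\geq1$ there is an $L$ with the following property. Let $|Z|\leq K$ and $m\geq L$, and let $f$ be a permutation of a set $V'\subseteq V$ such that
\begin{enumerate}
\item[(a)] every $u\in V$ for which $f(u)$ is undefined or differs from $t_m(u)$ is almost regular and begins with a symbol of $Z$;
\item[(b)] every cycle of $f$ contains $L$ consecutive $t_m$-edges;
\item[(c)] the number of cycles of $f$ is odd.
\end{enumerate}
Then $f$ can be turned into a single cycle on $V'$ by replacing some $t_m$-edges with $t_{m-2}$-edges.
\end{lemma}
\begin{IEEEproof}
Put $\kappa=K+7$, $h=2(\kappa+1)^2+5$ and $L=2(K\cdot h!+h+3K+10)$. Identify $X$ with $\Z_{|X|}$ according to its cyclic order. Represent each necklace by its rotation $[\omega,0]$ that ends with $0\in X$. The words $\omega$ form a set $\Omega$ as above, with $N=m-1$, so we may speak of cells and triangles of necklaces.

The three necklaces of a triangle have rotations of the form $[P,a,b,c]$, $[P,b,c,a]$, $[P,c,a,b]$, which we call its \emph{ports}. A port determines its triangle. By \eqref{eq:three}, it suffices to find triangles with $f=t_m$ at all their ports, whose incidence graph with the cycles of $f$ is a tree.

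The \emph{tail} of a cell is the string in positions $h+1,\dots,m$ of its words $[\omega,0]$. The \emph{steps} of a tail are the differences $y'-y$, where $y\in X$ and $y'$ is the next symbol of $X$ in the tail. Call a cell \emph{void} if all its steps lie in $\{-1,1,2\}$ and at most three of them differ from $1$. Every almost regular necklace lies in a void cell. Hence, by (a), every necklace outside the void cells is a cycle of $f$. Call the other cycles of $f$ \emph{rough}.

For each rough cycle $Q$ fix $L$ consecutive $t_m$-edges. They lie in one necklace $\omega_Q$, which belongs to a void cell. By (a), the $t_m$-edges of $f$ in a necklace form one cycle or at most $K$ paths. Thus a cell contains $\omega_Q$ for fewer than $K\cdot h!$ rough cycles $Q$.

The last three symbols of the $L$ words left by these edges occupy $L$ consecutive windows of three cyclically adjacent positions in $[\omega_Q,0]$. We discard the windows that meet one of the positions $m,1,\dots,h$ (at most $h+3$), contain a symbol of $Z$ (at most $3K$), contain a step other than $1$ (at most $6$), or start at an odd position (at most $L/2+1$). At least $K\cdot h!$ windows remain. Each starts at an even position $e>h$, holds symbols $y,y+1,y+2\in X$, and defines a triangle with a port on $Q$ at which $f=t_m$. Choose one such triangle $\{\omega_Q,\beta_Q,\gamma_Q\}$ for each $Q$, using different values of $e$ for cycles whose necklaces $\omega_Q$ lie in the same cell.

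In $\beta_Q$ and $\gamma_Q$ the window holds $y+1,y+2,y$ and $y+2,y,y+1$, respectively. Each of their tails therefore has exactly one step $-2$, and all its other steps lie in $\{-1,\dots,4\}$. In particular, their cells are not void. Since $e$ is even, the location of the step $-2$ determines $e$, determines which of the two shifts was applied, and hence determines the tail of $\omega_Q$. It follows that all the necklaces $\beta_Q$ and $\gamma_Q$ lie in different cells.

Let $U$ consist of the necklaces outside the void cells, with the $\gamma_Q$ removed. The number of cycles of $f$ is $|U|$ plus twice the number of rough cycles, so $|U|$ is odd. Condition (a) of Lemma~\ref{lem:tree} holds. For condition (b), take a block of level $k>h$, and let $y$ be the first symbol of $X$ in positions $k+1,\dots,m$. A deficient child contains a cell all of whose steps lie in $\{-2,\dots,4\}$. Its label therefore lies in $Z\cup\{y-4,\dots,y+2\}$, a set of size at most $\kappa$. Hence $U$ is spanned. Finally, the triangle chosen for each rough cycle $Q$ attaches $Q$ and $\gamma_Q$ to $\beta_Q\in U$.
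\end{IEEEproof}

The following lemma will supply condition (b) of Lemma~\ref{lem:join}.

\begin{lemma}\label{lem:run}
Let $|Z|\leq K$. Consider a Gray code in $V$ with $\ell\leq m-1$ edges, in which every edge that is not a $t_m$-edge leaves a word beginning with a symbol of $Z$. Then it contains at least $\ell/(K+1)-3\cdot K!$ consecutive $t_m$-edges.
\end{lemma}
\begin{IEEEproof}
Divide the edges into maximal runs of $t_m$-edges and maximal runs of other edges. A $t_m$-edge that is followed by an edge of the other kind pushes a symbol of $Z$. A symbol that has been pushed needs $m-1$ further pushes to reach position $m$, so this happens at most $K$ times. Hence there are at most $K+1$ runs of each kind. In a run of the second kind, every word left by an edge is obtained from the first such word by moving a sequence of distinct symbols of $Z$ to the front. There are fewer than $3\cdot K!$ such sequences, which bounds the length of the run.
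\end{IEEEproof}

Let $\mu_i$ move the symbol in position $i$ to position $m$, keeping the order of the others. Thus $t_i=t_m\circ\mu_i$. For odd $i\geq3$, the operation $\mu_i$ preserves the sign of a word and its first two symbols. We call the ordered pair of the first two symbols the \emph{head} of the word.

\begin{lemma}\label{lem:route}
Let $|Z|\geq3$, and let $p,p'\in V$ be regular words with the same head, consisting of symbols of $Z$. Then there is a sequence of distinct regular words from $p$ to $p'$, each obtained from its predecessor by $\mu_3$ or $\mu_5$.
\end{lemma}
\begin{IEEEproof}
Drop the head. What remains has odd length and is rotated by $\mu_3$, so we may regard it as a necklace with a well-defined sign. Together with rotations, $\mu_5$ lets any symbol jump backwards over the two symbols preceding it. We let only symbols of $Z$ jump, so all words stay regular.

Fix $z_0\in Z$ in the necklace, and call the necklace with $z_0$ deleted \emph{reduced}. It has an even number of gaps, and the sign obtained by inserting $z_0$ alternates from gap to gap. Jumps of $z_0$ therefore reach every gap that gives the correct sign. So it suffices to produce the reduced necklace of $p'$.

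Suppose $z\in Z$ directly follows $y$ in the reduced necklace. Bring $z_0$ to one of the two gaps next to $y$, and let $z$ jump over $y$ and $z_0$. This exchanges $y$ and $z$ in the reduced necklace. Such exchanges bring the symbols of $Z$ to any desired places, and the symbols of $X$ are already in the right cyclic order. Finally, a shortest sequence of this kind repeats no word.
\end{IEEEproof}

\subsection{Construction}

Let $n$ be a large even integer, let $m=n-1$, and take $\Z_n$ as the set of symbols. Let $s$ be the odd one of $n/2-1$ and $n/2-2$, so that $\gcd(s,n)=1$. Let $A$ be the set of multiples of $3$ in $\{0,\dots,n-1\}$. For $a\in A$ put $a'=a+s$ and
\begin{align*}
v_{a,0}&=[a,\ a+1,\ a+2,\ W_a,\ a'+2,\ a'+1,\ a',\ a+10],\\
v_{a,1}&=[a+1,\ a+2,\ a,\ W_a,\ a',\ a'+2,\ a'+1,\ a+10],\\
v_{a,2}&=[a+2,\ a,\ a+1,\ W_a,\ a'+1,\ a',\ a'+2,\ a+10].
\end{align*}
Here $W_a$ lists the remaining symbols in cyclically increasing order, starting from $a+3$. The three words have the same sign, and we exchange $a+3$ and $a+4$ in $W_a$ if this is needed to make them odd.

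For $0\leq x<n$, write $x=a+j$ with $a\in A$ and $j\in\{0,1,2\}$, and define the \emph{bridge} $v_x=v_{a,j}$. It has $x$ in position $1$ and $x+s$ in position $n-1$. Therefore
\[
u_x=t_n^{-1}(v_x)\qquad\text{and}\qquad w_x=t_n(v_{x-s})
\]
are even words ending with $x$.

The reason for grouping the bridges in threes is the following. A push $t_i$ with $i\geq3$ moves the head of a word to positions $2,3$. Along a cycle, each ordered pair of symbols thus occurs equally often in positions $1,2$ and in positions $2,3$. Almost all neighbors of a bridge share its first three symbols, so omitting them upsets this balance. The three bridges of a group nearly cancel one another's effect.

\begin{lemma}\label{lem:class}
For every sufficiently large even $n$ and every $x\in\Z_n$, there is a Gray code from $w_x$ to $u_x$ that consists of even words ending with $x$ and contains no neighbor of a bridge. It omits $O(1)$ of the even words ending with $x$ if $x-10\notin A$, and at most $3n+O(1)$ of them otherwise. The implied constants are absolute.
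\end{lemma}
\begin{IEEEproof}
Delete the final symbol $x$ throughout, so that the even words ending with $x$ form a set $V$ as above. Write $u=u_x$ and $w=w_x$. Let $Z$ consist of the symbols other than $x$ within distance $20$ of $x$, $x+s$ or $x-s$ in $\Z_n$. Thus $|Z|\leq K=123$. Let $X$ consist of the other symbols, with the cyclic order inherited from $\Z_n$. The words $u$ and $w$ are regular.

The neighbors of bridges that lie in $V$ are of two kinds. One of them, $r$, is obtained by exchanging the last two symbols of $v_{x-s}$. It is regular and satisfies $t_m(r)=w$. The others exist only if $a=x-10$ lies in $A$. In that case the words $v_{a,0},v_{a,1},v_{a,2}$ end with $x$ and are regular, and we call all their neighbors in $V$ \emph{forbidden}.

We start from $f=t_m$ on $V$ and modify it along routes. Suppose $p,q\in V$ and $(q(2),q(3))=(p(1),p(2))$. A \emph{route} for $p\to q$ is a sequence of distinct words from $t_m^{-1}(q)$ to $p$, each obtained from its predecessor by some $\mu_i$ with $i$ odd and $3\leq i\leq m-2$. To \emph{install} it, we set $f(p)=q$, and at each of its other words we replace $t_m$ by the corresponding $t_i=t_m\circ\mu_i$. This permutes the images of the words of the route cyclically, so $f$ remains a permutation. We call $p\to q$ a \emph{virtual} edge. A \emph{closed route} is a cycle of such operations $\mu_i$. It is installed in the same way, and creates no virtual edge. All words of a route have the same head, so routes with different heads are disjoint. We install four families of disjoint routes, skipping Steps 2 and 3 if $x-10\notin A$.

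\emph{Step 1: The endpoints.} Write $u=[c_2,c_1,\dots]$ and $r=[c_5,c_4,c_3,\dots]$. The symbols $c_1,c_2$ are within distance $2$ of $x$, and $c_3,c_4,c_5$ are within distance $2$ of $x-s$. Choose regular words $r'=[c_3,c_2,c_1,\dots]$ and $r''=[c_4,c_3,c_2,\dots]$ in $V$; their signs can be adjusted by exchanging two other symbols of $Z$. Lemma~\ref{lem:route} provides routes of regular words for
\[
u\to r',\qquad r'\to r'',\qquad r''\to r,
\]
with heads $(c_2,c_1)$, $(c_3,c_2)$ and $(c_4,c_3)$. We install them. No route will have head $(c_5,c_4)$, so $f(r)=w$.

\emph{Step 2: Forbidden words in which both exchanged symbols lie in $X$.} Let $W$ be obtained from $W_a$ by exchanging two adjacent symbols that both lie in $X$. There are fewer than $n$ choices of $W$. The three forbidden words containing $W$ are permuted cyclically by
\[
[\alpha,\beta,\gamma,W,\delta,\epsilon,\zeta]\to[\gamma,\alpha,\beta,W,\epsilon,\zeta,\delta].
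\]
For each of these three edges we install the route
\[
[\alpha,\beta,W,\epsilon,\zeta,\delta,\gamma]
\xrightarrow{\mu_3^{|W|}}[\alpha,\beta,\epsilon,\zeta,\delta,\gamma,W]
\xrightarrow{\mu_5}[\alpha,\beta,\epsilon,\zeta,\gamma,W,\delta]
\xrightarrow{\mu_3^2}[\alpha,\beta,\gamma,W,\delta,\epsilon,\zeta].
\]
The symbol $\gamma$ advances by one position at each move. Hence the words are distinct, and only the last has its third symbol in $\{a,a+1,a+2\}$. The three routes have different heads. The cyclic order in which the symbols of $X$ appear is constant along them. It differs from the regular order by one exchange, and it determines $W$. Thus all these routes are disjoint and consist of almost regular words that are not regular.

\emph{Step 3: The other forbidden words.} There are at most $6K$ of these. Each such word $p$ is regular, and its first three symbols lie in $H=\{a,\dots,a+4\}$. We install as closed routes the $\mu_3$-orbits of $p$, $t_3(p)$ and $t_3^2(p)$, taking each orbit only once. These orbits consist of regular words, so they avoid the routes of Step 2. Now $p$ lies on a cycle of three $t_3$-edges.

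Let $D$ be the union of the cycles of $f$ that lie entirely on routes of Steps 2 and 3. It contains every forbidden word. Since $f$ preserves the cyclic order of the symbols of $X$, a cycle in $D$ lies either on the three routes of a single $W$, or on the orbits of Step 3. The third symbol of each of its words is the second symbol of the preceding word. In the first case this symbol lies in $\{a,a+1,a+2\}$, which leaves only the three forbidden words. In the second case it lies in $H$, which leaves at most three words of each orbit. Hence $|D|\leq3n+O(1)$, and $D$ is empty if $x-10\notin A$.

\emph{Step 4: Parity.} Take a regular word in $V$ with head $(x+15,x+16)$ whose last five symbols lie in $Z$. The sequence $\mu_{m-4},\mu_{m-4},\mu_{m-2}$, applied twice, rearranges these five symbols as
\[
12345\to23451\to34512\to34125\to41253\to12534\to12345.
\]
This closed route of length six is the linkage of \cite{Hol}. Installing it multiplies $f$ by an odd permutation, so it changes the parity of the number of cycles, and it does not change $D$. We install it if this is needed to make the number of cycles outside $D$ odd.

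The heads in Step 1, in Steps 2 and 3, and in Step 4 use three disjoint subsets of $Z$. Thus all the routes are indeed disjoint, and $D$ avoids the cycle through $u,r',r'',r,w$. Now delete $D$, $r'$, $r''$ and $r$, and set $f(u)=w$. This is the only remaining virtual edge. The resulting permutation satisfies conditions (a) and (c) of Lemma~\ref{lem:join}. We check (b) by showing that every cycle contains a Gray code with at least $s-41$ edges, to which Lemma~\ref{lem:run} applies. This suffices when $n$ is large.

The cycle through $u$ leads from $w$ to $u$ by pushes between regular words. Such a push changes the first symbol of $X$ in the word by at most one place in the cyclic order of $X$. That symbol is $x-s+21$ in $w$ and $x+21$ in $u$, and these are $s-41$ places apart in either direction. Hence the path from $w$ to $u$ has at least $s-41$ edges.

Every other cycle consists of pushes. If it contains a $t_m$-edge, then its length is at least $m$, since the pushed symbol must return to position $m$. If it does not, then it lies entirely on routes. A word with head $(y,y')$ is followed by one with head $(y'',y)$ for some $y''$. The heads used in Steps 1 and 4 belong to no closed chain of this kind among the heads of our routes. So such a cycle lies on routes of Steps 2 and 3, and has been deleted.

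Lemma~\ref{lem:join} now gives a single cycle on $V\setminus(D\cup\{r,r',r''\})$. It retains the edge $u\to w$, which is not a $t_m$-edge because $u\neq r$. Removing this edge leaves the required Gray code.
\end{IEEEproof}

\begin{theorem}\label{thm:lower}
For even $n$ there is a cyclic $(n,M,\cK)$-snake with
\[
M\geq\frac{n!}{2}-n^2-O(n).
\]
\end{theorem}
\begin{IEEEproof}
We may assume that $n$ is large. Follow the code of Lemma~\ref{lem:class} from $w_x$ to $u_x$, and then apply $t_n$ twice, passing through $v_x$ to $w_{x+s}$. Since $\gcd(s,n)=1$, repeating this gives one cyclic Gray code that visits every $x\in\Z_n$. Words of the same sign are never neighbors. The only odd codewords are the bridges, and their neighbors have been omitted. Hence the code is a $\cK$-snake. The number of omitted even words is at most $3n\lceil n/3\rceil+O(n)=n^2+O(n)$.
\end{IEEEproof}

\subsection{Bounds on $\cK$-Snakes}

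We now show that the term $n^2$ cannot be avoided. Mapping each word to its set of inversions embeds $G_n$ in a hypercube. It follows that two distinct words have at most two common neighbors. We also use the edge-isoperimetric inequality for the hypercube \cite{Hart}: a subgraph with $T$ vertices has at most $\frac12T\log_2T$ edges.

\begin{theorem}\label{thm:upper}
If $n\geq34$ is even, then every $(n,M,\cK)$-snake, cyclic or not, satisfies
\[
M\leq\frac{n!}{2}-(n-1)(n-12).
\]
\end{theorem}
\begin{IEEEproof}
Write $M=n!/2-\delta$. We may assume $\delta\leq n^2$. Let $I$ be the set of odd codewords. After exchanging the names of two symbols if necessary, $|I|\leq M/2$. Let $\Gamma(\cdot)$ denote the set of neighbors of a set of words. No word of $\Gamma(I)$ is a codeword, so
\begin{equation}\label{eq:delta}
|\Gamma(I)|-|I|\leq\delta.
\end{equation}

We first show that $S=I\cup\Gamma(I)$ is small, using a standard averaging argument (cf.\ \cite{BS}). By \eqref{eq:delta}, $|S|\leq M+\delta=n!/2$. Let permutations act on positions. For an adjacent transposition $\tau$ we have $I\tau\subseteq\Gamma(I)$ and $I\subseteq\Gamma(I)\tau$, so $|S\tau\setminus S|\leq\delta$. Every permutation $g$ is a product of at most $\binom n2$ adjacent transpositions, and hence $|Sg\setminus S|\leq\binom n2\delta$. The average of $|Sg\setminus S|$ over all $g$ is $|S|(1-|S|/n!)\geq|S|/2$. Therefore $|S|\leq n^4$.

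Every symbol $x$ ends some even codeword, since otherwise $\delta\geq(n-1)!/2-n^4>n^2$. Consider the last even codeword that ends with $x$. For all but at most one $x$ it has a successor, which we denote by $p_x$. Pushes of odd index preserve both the sign and the last symbol, so $p_x$ is obtained by a push of even index. Thus $p_x\in I$, and $x$ is its first or last symbol. The words $p_x$ are distinct, as their predecessors are. They form a set $I_1\subseteq I$ with $|I_1|\geq n-1$.

If $p_x$ is within distance $2$ of a word $p$, then $x$ is among the first three or the last three symbols of $p$. So every word is within distance $2$ of at most six words of $I_1$. In particular, each word of $I_1$ shares at most $10$ of its $n-1$ neighbors with other words of $I_1$, and
\begin{equation}\label{eq:I1}
|\Gamma(I_1)|-|I_1|\geq(n-12)|I_1|\geq(n-1)(n-12).
\end{equation}
Likewise, each word of $I_2=I\setminus I_1$ has at least $n-13$ neighbors in $R=\Gamma(I)\setminus\Gamma(I_1)$. Since $|I_2|+|R|\leq n^4$, the edge-isoperimetric inequality gives
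\[
(n-13)|I_2|\leq2\,(|I_2|+|R|)\log_2n.
\]
For $n\geq34$ we have $n-13\geq4\log_2n$, and so $|R|\geq|I_2|$. Together with \eqref{eq:delta} and \eqref{eq:I1}, this yields $\delta\geq(n-1)(n-12)$.
\end{IEEEproof}

\begin{corollary}
For even $n$, the largest size of a $\cK$-snake in $S_n$ and the largest size of a cyclic one are both $n!/2-n^2+O(n)$.
\end{corollary}

\section{The $\ell_\infty$-Metric and $\ell_\infty$-Snakes}\label{sec:inf}

In this section the symbols are integers, and the distance between two words is
\[
d_\infty(u,u')=\max_i|u(i)-u'(i)|.
\]
We take $S_n$ on the symbols $1,\dots,n$. The transpositions of symbols $(1,2),(3,4),\dots$ generate a group whose orbits on $S_n$ have size $2^{\lfloor n/2\rfloor}$ and diameter $1$. Hence, as shown in \cite{TS}, every $(n,M,\ell_\infty)$-snake satisfies
\begin{equation}\label{eq:infbound}
M\leq\frac{n!}{2^{\lfloor n/2\rfloor}}.
\end{equation}

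\subsection{Construction}

Let $Y=\{y_1<y_2<\dots<y_k\}$ be a set of integers, where $k=2q+1\geq3$. Its \emph{triples} are the sets
\[
\Delta_i=\{y_{2i-1},y_{2i},y_{2i+1}\},\qquad1\leq i\leq q.
\]
In an arrangement of $Y$, a triple is \emph{positive} if its symbols appear in increasing order up to rotation, and \emph{negative} otherwise. For $\varepsilon\in\{+,-\}^q$, let $C(Y,\varepsilon)$ be the set of arrangements in which each $\Delta_i$ has sign $\varepsilon_i$. With all signs positive, this is the code produced for odd lengths by the recursion of \cite{BHMS}. We need other signs as well, so we include a proof of its parameters.

\begin{lemma}\label{lem:code}
The set $C(Y,\varepsilon)$ has $k!/2^q$ words, at pairwise $\ell_\infty$-distance at least $2$.
\end{lemma}
\begin{IEEEproof}
Build a word by inserting the pairs $y_{2i},y_{2i+1}$ for $i=1,\dots,q$ in turn. Exchanging the two new symbols reverses the sign of $\Delta_i$ and of no earlier triple. So exactly half of the insertions are allowed at each stage, which gives the size.

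Two words at distance $1$ differ by a permutation of $Y$ that moves every symbol by at most $1$. Such a permutation is a product of disjoint transpositions $(y_j,y_{j+1})$. If some of these have odd $j$, take the largest such $j=2i-1$; then $y_{2i+1}$ is fixed. Otherwise take the smallest $j=2i$; then $y_{2i-1}$ is fixed. In both cases two symbols of $\Delta_i$ are exchanged and the third is fixed. Thus $\Delta_i$ has different signs in the two words.
\end{IEEEproof}

\begin{lemma}\label{lem:gray}
The set $C(Y,\varepsilon)$ can be ordered as a cyclic Gray code that uses only $t_k$ and $t_{k-1}$, and in which every word whose last two symbols belong to a common triple is followed by $t_k$.
\end{lemma}
\begin{IEEEproof}
Rotation preserves the sign of every triple, so $C(Y,\varepsilon)$ is a union of necklaces. Call an exchange of two cyclically adjacent symbols \emph{legal} if they belong to no common triple. Legal exchanges also preserve all the signs. We show by induction on $q$ that they connect the necklaces of $C(Y,\varepsilon)$.

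For $q=1$ there is just one necklace. For $q>1$, let $p=y_{2q-1}$, and name the other two symbols of $\Delta_q$ so that the prescribed cyclic order is $p,y,z$. The symbols $y$ and $z$ belong to no other triple. By legal exchanges we can therefore move $y$ backwards until it directly follows $p$, and then move $z$ backwards until it directly follows $y$. The necklaces containing the string $p,y,z$ correspond bijectively to the necklaces of the code on $Y\setminus\{y,z\}$. A legal exchange in the smaller code is realized by three legal exchanges if it involves $p$, and by one otherwise. The claim follows.

Now take a spanning tree of legal exchanges, and start with $t_k$ at every word. Each edge of the tree corresponds to words $[P,a,b]$ and $[P,b,a]$ in the two necklaces that it joins, where $a,b$ belong to no common triple. Different edges correspond to disjoint pairs of words. Using $t_{k-1}$ at all these words merges the necklaces into a single cycle, by \eqref{eq:two}.
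\end{IEEEproof}

This settles odd lengths. For even lengths we allow only even symbols in the last position, and choose the signs so that the resulting cycles can be joined.

\begin{theorem}\label{thm:inf}
For every $n\geq3$ there is a cyclic $(n,n!/2^{\lfloor n/2\rfloor},\ell_\infty)$-snake, and no $\ell_\infty$-snake in $S_n$ is larger. It can be chosen to use only $t_n,t_{n-1}$ if $n$ is odd, and only $t_n,t_{n-1},t_{n-2}$ if $n$ is even.
\end{theorem}
\begin{IEEEproof}
The upper bound is \eqref{eq:infbound}. For odd $n$, apply Lemmas~\ref{lem:code} and~\ref{lem:gray} to $Y=\{1,\dots,n\}$.

Let $n$ be even. For each even $x\leq n$, put $Y_x=\{1,\dots,n\}\setminus\{x\}$. Let $C_x$ consist of the words $[P,x]$, where $P$ is an arrangement of $Y_x$ in which the triples lying entirely below $x$ are negative and all other triples are positive. Words in different sets $C_x$ differ by at least $2$ in the last position. By Lemma~\ref{lem:code}, the union of the $C_x$ therefore has minimum distance at least $2$ and size
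\[
\frac n2\cdot\frac{(n-1)!}{2^{n/2-1}}=\frac{n!}{2^{n/2}}.
\]
Order each $C_x$ as a cycle by Lemma~\ref{lem:gray}, with $k=n-1$.

For even $x\leq n-2$, let
\[
P_x=[x+3,x+4,\dots,n,\ x-1,x-2,\dots,1,\ x+1].
\]
We claim that $[P_x,x+2,x]\in C_x$ and $[P_x,x,x+2]\in C_{x+2}$. In both words, the triples within $\{1,\dots,x-1\}$ are negative and those within $\{x+4,\dots,n\}$ are positive, as required. The other triples of $Y_x$ are $\{x-1,x+1,x+2\}$ and, if $x+4\leq n$, $\{x+2,x+3,x+4\}$. Both are positive in the first word. The other triples of $Y_{x+2}$ are $\{x-1,x,x+1\}$ and, if $x+4\leq n$, $\{x+1,x+3,x+4\}$. In the second word these are negative and positive, respectively. This proves the claim.

In each of the two words, positions $n-2$ and $n-1$ hold symbols of a common triple. Both words are therefore followed by $t_{n-1}$ in their cycles. By \eqref{eq:two}, using $t_n$ at both merges the cycle containing $C_x$ with the one containing $C_{x+2}$. Different values of $x$ involve different words, so doing this for $x=2,4,\dots,n-2$ produces a single cycle.
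\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

We determined the largest size of an $\ell_\infty$-snake for every length. In particular, the Gray property costs nothing for single-error detection in this metric. For $\cK$-snakes of even length we determined the largest size up to an additive term $O(n)$, which complements the exact result of \cite{Hol} for odd lengths.

The exact size for even $n$ remains open: Theorems~\ref{thm:lower} and~\ref{thm:upper} do not determine the linear term. Moreover, the constants in Lemma~\ref{lem:join} are very large. Theorem~\ref{thm:lower} is therefore an asymptotic statement, and does not replace the earlier constructions at practical lengths. Theorem~\ref{thm:inf} has no such limitation.

We have not given efficient successor or ranking functions for these codes. It would also be interesting to know whether $t_n$ and $t_{n-1}$ alone suffice for an optimal $\ell_\infty$-snake of every even length, as they do for $n=4$ and $n=6$ \cite{YS12}.

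\end{document}
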